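# A short proof of the quadratic-time approximation scheme for permanents of permutationally-dominant matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mann proved that the permanent of a $\lambda$-permutationally-dominant complex matrix, for fixed $\lambda>1$, can be approximated to relative error $\epsilon$ in randomised time $O(n^2\epsilon^{-2})$. His proof expands the logarithm of the permanent using Viennot's theory of heaps of pieces. We give a self-contained proof in which this theory is replaced by one induction, using expansion of the permanent along a row.

## 1. Introduction

Let $\lambda>1$. A matrix $A=(a_{vx})\in\mathbb C^{n\times n}$ is *$\lambda$-permutationally-dominant* if there is a permutation $\pi$ of $[n]=\{1,\dots,n\}$ such that, for every row $v$,
$$
a_{v,\pi(v)}\neq0\qquad\text{and}\qquad \lambda\sum_{x\ne\pi(v)}|a_{vx}|\le|a_{v,\pi(v)}|.
$$
As in [1], we work in the real-RAM model, with unit-cost arithmetic, elementary functions and uniform random numbers.

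**Theorem (Mann [1]).** *Fix $\lambda>1$. There is a randomised algorithm that, given a $\lambda$-permutationally-dominant $A\in\mathbb C^{n\times n}$ and $0<\epsilon\le1$, runs in time $O(n^2\epsilon^{-2})$ and, with probability at least $2/3$, outputs a number $M$ with*
$$
|M-\operatorname{per}A|\le\epsilon\,|\operatorname{per}A|.
$$

**Previous work.** That these permanents are non-zero goes back to Brenner [2]. Barvinok [3] approximated them deterministically in time $n^{O(\log(n/\epsilon))}$. To my knowledge, Mann's is the best known running time and his proof is the only previous one.

That proof writes the permanent as the partition function of a polymer model of cycles. It then quotes three results of Viennot [4]: the inversion lemma, the logarithmic lemma, and the bijection between closed walks and pyramids of cycles. These give a formal series for the logarithm, which is shown to converge and is then sampled.

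**What is new.** The contribution is a simpler proof of the full theorem. A five-line recursive procedure gives a bounded, unbiased estimate of the ratio of two consecutive principal subpermanents. Its correctness (Lemma 2) follows by induction from row expansion. Multiplying the estimated ratios gives the permanent. The proof uses no cycle decompositions, heaps, bijections or power series, and it does not assume that any permanent is non-zero. Section 4 compares the two proofs and credits the ideas used.

## 2. Estimating one ratio

Since $\lambda>1$, the entry $a_{v,\pi(v)}$ is the unique entry of largest modulus in row $v$. So in time $O(n^2)$ we can find $\pi$, permute the columns to put these entries on the diagonal, and divide each row by its diagonal entry. This divides the permanent by a known non-zero number. Writing $\delta=1-1/\lambda>0$, we may therefore assume that
$$
a_{vv}=1\qquad\text{and}\qquad\sum_{x\ne v}|a_{vx}|\le1-\delta\qquad\text{for all }v.
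$$

For $I,J\subseteq[n]$ of equal size, let $P(I,J)$ be the permanent of the submatrix with rows $I$ and columns $J$. Put $P(T)=P(T,T)$, with $P(\varnothing)=1$. We write $T+v$ for $T\cup\{v\}$ and $T-x$ for $T\setminus\{x\}$. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb C^n$.

The procedure $\mathrm{Draw}(v)$ uses fresh randomness to return one of the following vectors:

- $(a_{vx}/|a_{vx}|)\,e_x$ with probability $|a_{vx}|$, for each $x\ne v$ with $a_{vx}\neq0$;
- the zero vector with the remaining probability, which is at least $\delta$.

For $T\subseteq[n]$ and $v\notin T$, the next procedure draws from row $v$ and then eliminates the coordinates in $T$.

```
Row(v, T):
    Y ← Draw(v)
    while Y = θ·e_x for some x ∈ T and θ ≠ 0:
        Z ← Row(x, T − x)
        Y ← θ·Z, with the sign of coordinate x reversed
    return Y
```

**Lemma 1.** *A run of $\mathrm{Row}(v,T)$ terminates almost surely. The expected total number of calls to $\mathrm{Row}$, including the initial one, is at most $1/\delta$. The output is $0$ with probability at least $\delta$, and otherwise has the form $\theta e_u$ with $|\theta|=1$ and $u\notin T$.*

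*Proof.* Every draw is $0$ or a basis vector times a number of modulus one, and the loop preserves this form. The output vanishes on $T$ by the loop condition.

Each call makes one draw of its own. Whatever has happened before, this draw is $0$ with probability at least $\delta$. In that case the current call and all pending calls return $0$, and no further call is made. So more than $m$ calls occur with probability at most $(1-\delta)^m$, and the expected number is at most $1/\delta$. Every pass through a loop makes a call, so the run terminates almost surely. ∎

**Lemma 2.** *For all $T\subseteq[n]$ and all $u,v\notin T$, possibly equal,*
$$
P(T+v,\,T+u)=P(T)\,\bigl(\mathbf 1_{u=v}+\mathbb E[\mathrm{Row}(v,T)_u]\bigr).
$$

*Proof.* We use induction on $|T|$. For $x\in T$, let $h_x$ be the expected final value of $Y_u$ when the while loop, with the set $T$, is started from $Y=e_x$. Starting from $\theta e_x$ instead gives $\theta h_x$. Conditioning on the first draw and using $a_{vv}=1$, we get
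$$
\mathbf 1_{u=v}+\mathbb E[\mathrm{Row}(v,T)_u]=a_{vu}+\sum_{x\in T}a_{vx}h_x. \tag{1}
$$
For $T=\varnothing$, this is the lemma.

To find $h_x$, start the loop from $e_x$ and consider the vector $Z=\mathrm{Row}(x,T-x)$ computed in the first pass. By Lemma 1 there are two cases.

- If $Z_x=0$, then $Z$ vanishes on all of $T$, and the loop ends with $Y=Z$.
- If $Z_x\neq0$, then $Z_u=0$, and the loop starts afresh from $-Z_xe_x$.

In both cases the expected final value of $Y_u$, given $Z$, is $Z_u-Z_xh_x$. Taking expectations and rearranging,
$$
(1+\mathbb E Z_x)\,h_x=\mathbb E Z_u. \tag{2}
$$
The induction hypothesis for the set $T-x$, with row $x$ and with column $x$ or $u$, says that
$$
P(T)=P(T-x)\,(1+\mathbb E Z_x),\qquad P(T,\,T-x+u)=P(T-x)\,\mathbb E Z_u.
$$
Multiplying (2) by $P(T-x)$ therefore gives $P(T)\,h_x=P(T,\,T-x+u)$. Hence $P(T)$ times the right side of (1) equals
$$
a_{vu}\,P(T)+\sum_{x\in T}a_{vx}\,P(T,\,T-x+u).
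$$
This is the expansion of $P(T+v,\,T+u)$ along row $v$. ∎

## 3. Proof of the theorem

**The algorithm.** For $k=1,\dots,n$, define the random variable
$$
X_k=\mathrm{Row}(k,[k-1])_k .
$$
Let $M_k$ be the average of $N=\lceil12n\,\delta^{-2}\epsilon^{-2}\rceil$ samples of $1+X_k$, with all $nN$ samples independent. Output $M=M_1M_2\cdots M_n$.

**Accuracy.** Put $\mu_k=\mathbb EM_k=1+\mathbb EX_k$. Lemma 2 with $u=v=k$ gives $P([k])=\mu_k\,P([k-1])$. Hence
$$
\operatorname{per}A=\mu_1\cdots\mu_n=\mathbb EM.
$$
By Lemma 1, $|X_k|\le1$, and $X_k=0$ with probability at least $\delta$. Thus $|\mathbb EX_k|\le1-\delta$, and
$$
|\mu_k|\ge\delta,\qquad \mathbb E|M_k-\mu_k|^2\le\frac{\mathbb E|X_k|^2}{N}\le\frac1N.
$$
In particular, $\operatorname{per}A\ne0$. By independence,
$$
\mathbb E\left|\frac{M}{\operatorname{per}A}-1\right|^2
=\prod_{k=1}^n\frac{\mathbb E|M_k|^2}{|\mu_k|^2}-1
\le\Bigl(1+\frac1{\delta^2N}\Bigr)^{n}-1
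\le e^{\epsilon^2/12}-1\le\frac{\epsilon^2}{6}.
$$
By Chebyshev's inequality, $|M-\operatorname{per}A|>\epsilon|\operatorname{per}A|$ with probability at most $1/6$.

**Running time.** By Lemma 1, the expected total number of calls to $\mathrm{Row}$ is at most $nN/\delta$. Stop and output $0$ if the number of calls exceeds $6nN/\delta$. By Markov's inequality this happens with probability at most $1/6$, so the algorithm succeeds with probability at least $2/3$.

It remains to see that the work is $O(1)$ per call, where each pass through a loop is charged to the call it makes.

- A vector has at most one non-zero coordinate, so store it as an index and a value.
- Store $T$ in one shared Boolean array. Clear entry $x$ before calling $\mathrm{Row}(x,T-x)$ and restore it afterwards.
- $\mathrm{Draw}(v)$ samples a fixed distribution on at most $n$ outcomes. The standard alias method [5, 6], also used in [1], samples any such distribution in time $O(1)$ after $O(n)$ preprocessing. For all rows, the preprocessing takes time $O(n^2)$.

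The worst-case running time is therefore $O(n^2+nN/\delta)=O(\delta^{-3}n^2\epsilon^{-2})$. For fixed $\lambda$, this is $O(n^2\epsilon^{-2})$. ∎

## 4. Comparison and credits

The following table shows what replaces each part of the earlier proof.

| Step | In [1] | Here |
|---|---|---|
| Quantity estimated | Logarithm of a polymer partition function | The ratios $P([k])/P([k-1])$ |
| Main identity | Cycle polymer model, three quoted results on heaps, and a count of the walks giving each pyramid | Row expansion (Lemma 2) |
| Convergence | Absolute convergence of the pyramid series, then passage from a formal identity to a numerical one | No expansion is used |
| Second moment of a sample | Bound for a sum of a random number of terms | $\lvert X_k\rvert\le1$ |
| Final step | Exponentiate an average | Multiply independent averages |

The time bounds from both proofs grow as $(\lambda-1)^{-3}$ when $\lambda\downarrow1$. The present proof also shows that, without the cut-off, the output is an unbiased estimate of the permanent itself.

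The step probabilities in $\mathrm{Draw}$, the geometric bound on the number of steps, the use of alias tables and the final cut-off are as in [1]. Sampling matrix entries along a killed walk goes back to the method of von Neumann and Ulam for matrix inversion [7].

If the recursion is unrolled, $\mathrm{Row}$ follows such a walk. Its call stack is the loop erasure of the walk, and each erased loop contributes a factor $-1$. Read this way, Lemma 2 is a version of Viennot's walk formula for ratios of cycle partition functions [4, Proposition 6.3]; see also [8]. Abdesselam and Brydges [9] derive that formula from the Mayer expansion and mention a proof by involution. I do not claim the walk formula as new. The point is that in the recursive form above it follows from the single linear equation (2), and none of those results is needed.

Estimating a telescoping product of ratios is the classical approach of Jerrum, Valiant and Vazirani [10], and the variance calculation for the product is the usual one of Dyer and Frieze [11]. Recursive samplers and estimators for marginal probabilities appear in the work of Anand and Jerrum [12] and in recent counting algorithms for models with non-negative weights [13, 14].
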